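\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Constructing bent functions and Hadamard difference sets on all admissible 2-groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bent function on a finite group is the indicator of a Hadamard difference set, and it is a long-standing problem to decide which groups of order $4^m$ carry one. Two obstructions are known, due to Turyn and to Dillon. They are known to be the only ones for abelian groups and for orders up to $256$. In this paper, the problem is solved for all groups of nilpotency class two: such a group carries a bent function if and only if it has no cyclic quotient of order $2^{m+2}$. Further, bent functions are constructed on every group of order $4^m$ and exponent at most $4$, and on every group of order $4^m$ that needs more than $m$ generators. The last condition is best possible. No large abelian subgroup is required. The method resembles the construction of Boolean bent functions by adding a function of linear forms, with the signs in that construction replaced by group ring elements and by Rudin--Shapiro matrices. The problem for arbitrary $2$-groups remains open.
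\end{abstract}

\section{Introduction}

Bent functions, introduced by Rothaus \cite{R1976}, are the Boolean functions whose nonzero derivatives are all balanced. This description makes sense on any finite group $G$. For $|G|=4^m$, the support of a bent function is a Hadamard difference set, that is, a difference set with parameters
$$
(4^m,\;2^{2m-1}\pm2^{m-1},\;2^{2m-2}\pm2^{m-1}).
$$
Which groups of order $4^m$ contain one is among the oldest questions on difference sets. Turyn \cite{T1965} proved that such a group has no cyclic quotient of order $2^{m+2}$, and Dillon \cite{D1985} proved that it has no dihedral quotient of order $2^{m+2}$. We call a group of order $4^m$ \emph{admissible} if it passes both tests. The open problem is whether every admissible group carries a bent function; see \cite{A2023} for its history.

For abelian groups the answer is positive, by the work of Davis \cite{D1991} and Kraemer \cite{K1993}. For nonabelian groups, Drisko \cite{D1998} proved Dillon's conjecture that a normal elementary abelian subgroup of order $2^m$ is sufficient. Applebaum et al.\ \cite{A2023} extended this to normal abelian subgroups of index $2^r$, rank $r$ and exponent at most $2^{m-r+1}$. With product constructions and computer search, they also completed the verification for all orders up to $256$. These general theorems need an abelian subgroup of order at least $2^m$, whereas a group of class two may have no abelian subgroup larger than $2^{O(\sqrt m)}$ \cite{O1978}. Groups of large exponent form a second difficulty. The modular group of order $64$ was handled by Liebler and Smith \cite{LS1993}, and a metacyclic family by Davis and Iiams \cite{DI1998}, in both cases through representation theory.

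Our method resembles the construction of Tang, Qi, Zhou and Fan \cite{TQZF}, who obtained bent functions of the form
$$
g(x)+F(\Tr(u_1x),\ldots,\Tr(u_\tau x))
$$
by expanding $(-1)^F$ in characters. On the dual side, their operation splits a function along the characters of the subgroup $\gen{u_1,\ldots,u_\tau}$ and gives each part an arbitrary sign. We use a similar splitting, with group ring elements in place of the signs. In a nonabelian group two characters may be conjugate, and then the pair of signs becomes a $2\times2$ matrix. This matrix allows a Rudin--Shapiro recursion over an arbitrary subgroup.

Let $|G|=4^m$. We prove three results. First, $G$ carries a bent function whenever its exponent is at most $4$ (Corollary \ref{small}). Second, if $G$ has nilpotency class at most two, then it carries a bent function if and only if it has no cyclic quotient of order $2^{m+2}$ (Theorem \ref{main}). This solves the problem for groups of class two. Third, $G$ carries a bent function whenever it cannot be generated by $m$ elements (Theorem \ref{gens}). To our knowledge, all three results are new for $m\ge5$. We do not solve the problem for all $2$-groups.

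Two of the tools have known ancestors. The splitting in Lemma \ref{central} is a form of the method of McFarland \cite{M1973} and Dillon \cite{D1985}, which was developed into building sets in \cite{DJ1997} and signature sets in \cite{A2023}. The matrix product in Lemma \ref{RS} is the classical recursion of Golay, Rudin and Shapiro \cite{G1961,R1959}. What we add is its use at a noncentral normal four-group, an induction that reaches such a subgroup, and a tiling that handles large exponents.

Section II gives notation and some lemmas on $2$-groups. Section III contains the constructions: groups of small exponent are treated in Section \ref{subA}, groups of class two and large exponent in Section \ref{subB}, and groups with many generators in Section \ref{subC}. Section IV concludes the paper.

\section{Preliminaries}

All groups are finite $2$-groups. We write $Z(P)$, $P'$, $\Phi(P)$ and $\exp P$ for the center, derived subgroup, Frattini subgroup and exponent of $P$. The groups $C_k$, $D_k$ and $Q_k$ are the cyclic, dihedral and quaternion groups of order $k$. A \emph{four-group} is a group isomorphic to $C_2\times C_2$. For $A=\sum a_gg\in\mathbb Q[G]$, put $A^*=\sum a_gg^{-1}$.

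\begin{definition}
A subset $S\subseteq G$ is \emph{flat} if some element $D=\sum_{g\in S}\pm g$ satisfies $DD^*=|S|$. A function $f:G\to\mathbb F_2$ is \emph{bent} if $D=\sum_g(-1)^{f(g)}g$ satisfies $DD^*=|G|$.
\end{definition}

Thus $G$ carries a bent function exactly when $G$ is flat. The induction needs a twisted version of this notion.

\begin{definition}
A \emph{pair} $(P,z)$ consists of a group $P$ and a central involution $z$. Put $R(P,z)=\mathbb Q[P]/(1+z)$. A subset $S=Sz$ of $P$ is \emph{good} if one can choose an element from each coset $\{g,gz\}\subseteq S$ so that the sum $U$ of the chosen elements satisfies $UU^*=|S|/2$ in $R(P,z)$. The pair is \emph{good} if $P$ is good.
\end{definition}

Since $z=-1$ in $R(P,z)$, choosing the elements amounts to choosing signs. Hence $S\subseteq G$ is flat if and only if $S\times\gen z$ is good for $(G\times\gen z,z)$. Translates of good sets are good, and translates of flat sets are flat. A set lying in a subgroup that contains $z$ is good for the subgroup if and only if it is good for the whole group. Good pairs correspond to the Hadamard groups of Ito \cite{I1994}.

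We use the following standard facts \cite[Chapter 5]{Gor}. Dihedral, semidihedral and quaternion groups are said to be of \emph{maximal class}. Such a group of order $2^k\ge8$ has two generators, class $k-1$, exponent $2^{k-1}$ and center of order $2$.
\begin{itemize}
\item $\Phi(P)$ is generated by the squares, and $|P/\Phi(P)|=2^d$, where $d$ is the least number of generators of $P$.
\item A noncyclic group with a cyclic subgroup of index $2$ is abelian, modular or of maximal class. In the first two cases its elements of order at most $2$ form a four-group.
\item A group without a normal four-group is cyclic or of maximal class.
\item A nonabelian group $H$ with $|H/H'|=4$ is of maximal class.
\end{itemize}

\begin{lemma}\label{four}
Let $(P,z)$ be a pair and $F=\Phi(P)\gen z$.
\begin{enumerate}
\item If $P$ is neither cyclic nor of maximal class, then $z$ lies in a normal four-group of $P$.
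\item If $F$ is not cyclic, then $z$ lies in a normal four-group of $P$ contained in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) There is a normal four-group. If it does not contain $z$, take a central involution $w$ in it and use $\gen{z,w}$.

2) If $z\notin\Phi(P)$, then $\Phi(P)\ne1$, and we use $\gen{z,w}$ for a central involution $w\in\Phi(P)$. So let $F=\Phi(P)$. Let $A$ be maximal among the cyclic normal subgroups of $P$ with $z\in A\le F$. Choose $B$ normal in $P$ with $A<B\le F$ and $|B/A|=2$. Then $B$ is not cyclic, and we are done if $|A|=2$. Otherwise the subgroup of order $4$ in $A$ has a centralizer of index at most $2$ in $P$, so it is centralized by $B\le\Phi(P)$. Hence $B$ is abelian or modular, and its elements of order at most $2$ form the required four-group.
\end{proof}

\begin{lemma}\label{power}
Let $P$ have class at most two, let $x$ be an element of largest order $2^a$, and let $|P|=2^{a+b}$. Put $\Omega_u(P)=\{g\in P:g^{2^u}=1\}$.
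\begin{enumerate}
\item For all $g\in P$ we have $g^{2^b}\in\gen{x^{2^b}}\le Z(P)$.
\item If $b<u\le a$, then $g\mapsto g^{2^u}$ is a homomorphism onto $\gen{x^{2^u}}$. Thus $P/\Omega_u(P)$ is cyclic of order $2^{a-u}$ and is generated by the image of $x$.
\item If $a=b+1$ and $b\ge2$, then every commutator has order at most $2^{b-1}$, and $\Omega_b(P)$ is a subgroup of index $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) A chain of subgroups of index $2$ from $P$ down to $\gen x$ shows that $g^{2^b}\in\gen x$. Since $g^{2^a}=1$, this power lies in $\gen{x^{2^b}}$. Also $[x^{2^b},g]=[x,g^{2^b}]=1$.

2) By 1), $[g,h]^{2^b}=[g^{2^b},h]=1$. Now use
\begin{equation}\label{comm}
(gh)^k=g^kh^k[h,g]^{k(k-1)/2}.
\end{equation}

3) Let $[g,h]$ have order $2^c$. If $g^ih^j$ is central, then $2^c$ divides $i$ and $j$. So $|P/Z(P)|\ge4^c$ and $|Z(P)|\ge2^c$. Hence $3c\le2b+1$, which gives $c\le b-1$. By (\ref{comm}) and 1), the map $g\mapsto g^{2^b}$ is a homomorphism onto a group of order $2$.
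\end{proof}

\begin{lemma}\label{cycfrat}
Let $\Phi(Q)=\gen y$ be cyclic of order at least $4$. Then $Q$ has a subgroup $M$ of index $2$ that contains all central involutions of $Q$ and satisfies $\Phi(M)\le\gen{y^2}$.
\end{lemma}
\begin{proof}
Let $Q^+$ be the centralizer of the subgroup of order $4$ in $\gen y$. It has index at most $2$, and it contains every element whose square generates $\gen y$.

Let $g,h\in Q^+$ and $H=\gen{g,h}$. If $[g,h]$ generated $\gen y$, then $H'=\gen y$ and $|H/H'|=4$. So $H$ would be of maximal class and have a central element of order $4$, which is impossible. Hence $[g,h]\in\gen{y^2}$, and $g\mapsto g^2\gen{y^2}$ is a homomorphism from $Q^+$ to $\gen y/\gen{y^2}$.

This homomorphism is onto, because the squares generate $\Phi(Q)$. Its kernel $Q_0$ contains $\Phi(Q)$ and all central involutions. Take $M=Q_0$ if $Q^+=Q$, and $M=Q_0\gen t$ with $t\notin Q^+$ otherwise. Then $M$ has index $2$ and $M\cap Q^+=Q_0$, so all squares of $M$ lie in $\gen{y^2}$.
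\end{proof}

\section{Bent functions on three new classes of groups}

Let $(P,z)$ be a pair and let $W=\gen{z,w}$ be a normal four-group. In $R(P,z)$ the elements
$$
e_1=\frac{1+w}2,\qquad e_2=\frac{1+wz}2=\frac{1-w}2
$$
are orthogonal idempotents with sum $1$, and $e_k^*=e_k$. For $\tau=1$, the operation of \cite{TQZF} is multiplication of the dual by $\pm e_1\pm e_2$. When $W$ is central, we use instead
\begin{equation}\label{split}
U=2e_1U_1+2e_2U_2,
\end{equation}
where $U_1$ and $U_2$ are obtained by induction.

\begin{lemma}\label{central}
Let $W=\gen{z,w}$ be a central four-group of $P$.
\begin{enumerate}
\item Let $S_1,S_2$ be disjoint unions of $W$-cosets with $|S_1|=|S_2|$. Suppose that the image of $S_1$ is good for $(P/\gen w,z)$ and the image of $S_2$ is good for $(P/\gen{wz},z)$. Then $S_1\cup S_2$ is good for $(P,z)$.
\item Let $M\ge W$ have index $2$ in $P$. If $(M/\gen w,z)$ and $(M/\gen{wz},z)$ are good, then $(P,z)$ is good.
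\end{enumerate}
\end{lemma}
\begin{proof}
1) The idempotents are central, and we have $e_1R(P,z)\cong R(P/\gen w,z)$ and $e_2R(P,z)\cong R(P/\gen{wz},z)$. Lifting the given elements, we obtain sums $U_k$ of one element from each $W$-coset in $S_k$ such that $e_kU_kU_k^*=e_k|S_k|/4$. The element $U=(1+w)U_1+(1+wz)U_2$ of (\ref{split}) is a sum of one element from each $\gen z$-coset in $S_1\cup S_2$. Moreover,
$$
UU^*=|S_1|e_1+|S_2|e_2=|S_1\cup S_2|/2.
$$

2) Take for $S_1$ and $S_2$ the two cosets of $M$.
\end{proof}

We call the two pairs in part 2) the \emph{children} of $M$.

\begin{corollary}\label{untwisted}
Let $w$ be a central involution of $H$, and let $S,T$ be disjoint unions of $\gen w$-cosets with $|S|=|T|$. If $S$ is good for $(H,w)$ and the image of $T$ is flat in $H/\gen w$, then $S\cup T$ is flat in $H$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{central} to $P=H\times\gen z$, and note that $(P/\gen{wz},z)\cong(H,w)$.
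\end{proof}

When $W$ is not central, its centralizer has index $2$, and every element outside the centralizer interchanges $e_1$ and $e_2$ by conjugation. In this case no induction is needed.

\begin{lemma}\label{RS}
Let $W=\gen{z,w}$ be a noncentral normal four-group of $P$ with centralizer $C$. Let $r\ge0$, $h_1,\ldots,h_r\in C$ and $h_0,h_{r+1}\in P\setminus C$. Suppose that the $2^{r+2}$ cosets
$$
h_0^{a_0}h_1^{a_1}\cdots h_{r+1}^{a_{r+1}}W,\qquad a_i\in\{0,1\},
$$
are distinct. Then their union is good for $(P,z)$.
\end{lemma}
\begin{proof}
Put
$$
U=\sum_{a_0,\ldots,a_{r+1}}(-1)^{a_0a_1+a_1a_2+\cdots+a_ra_{r+1}}\,
h_0^{a_0}(1+w)h_1^{a_1}\cdots h_{r+1}^{a_{r+1}}.
$$
This is a signed sum of one element from each of the $2^{r+3}$ cosets of $\gen z$ in the union. Since $e_1$ commutes with $h_1,\ldots,h_r$, we have $U=2\,\mathbf pA\mathbf q$, where
$$
\mathbf p=\begin{pmatrix}e_1&h_0e_1\end{pmatrix},\qquad
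\mathbf q=\begin{pmatrix}e_1\\ e_1h_{r+1}\end{pmatrix},\qquad
A=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\prod_{i=1}^r\begin{pmatrix}1&1\\h_i&-h_i\end{pmatrix}.
$$
Let $*$ act on matrices entrywise, followed by transposition. Each factor $B$ of $A$ satisfies $BB^*=2I$, so $AA^*=2^{r+1}I$. For $h\notin C$ we have $he_1h^{-1}=e_2$, and hence $e_1he_1=0$. Therefore $\mathbf q\mathbf q^*=e_1I$ and $\mathbf p\mathbf p^*=e_1+e_2=1$. As $e_1$ commutes with the entries of $A$ and $\mathbf pe_1=\mathbf p$, we obtain
$$
UU^*=4\cdot2^{r+1}\,\mathbf p\mathbf p^*=2^{r+3}.
$$
\end{proof}

For any subgroup $N\ge W$ there are elements $h_i\in N$ whose products as above represent each coset of $W$ in $N$ exactly once. To find them, take a chain of subgroups of index $2$ from $N$ down to $W$ and pick one element from each successive difference. We call such elements a \emph{frame} of $N$.

\begin{corollary}\label{noncentral}
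If $z$ lies in a noncentral normal four-group $W$ of $P$ and $P/W$ is not cyclic, then $(P,z)$ is good.
\end{corollary}
\begin{proof}
Let $C$ be the centralizer of $W$. Choose a second maximal subgroup $C_1\ge W$, and put $N=C\cap C_1$. Then $P/N$ is a four-group. Apply Lemma \ref{RS} to a frame $h_1,\ldots,h_r$ of $N$ and to representatives $h_0,h_{r+1}$ of the two cosets of $N$ outside $C$.
\end{proof}

\subsection{Bent functions on groups of small exponent}\label{subA}

The next theorem is the base for all later constructions.

\begin{theorem}\label{base}
Let $(P,z)$ be a pair with $|P|=2^{2s+1}$, $\exp P\le2^{s+1}$ and $P\not\cong D_8$. If $P$ has class at most two, or if $\exp P\le4$, then $(P,z)$ is good.
\end{theorem}
\begin{proof}
We use induction on $s$. For $s=0$ take $U=1$. Let $s=1$. If $P=Q_8$, take $U=1+i+j+k$. Otherwise $P$ is abelian and noncyclic, and Lemma \ref{central} applies with $M=W$ a four-group containing $z$.

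Let $s\ge2$. Since $\exp P\le2^{s+1}<2^{2s}$, the group $P$ is neither cyclic nor of maximal class. By Lemma \ref{four}, $z$ lies in a normal four-group $W$.

Suppose first that $Z(P)$ is cyclic, so that $W$ is not central. If $P=W\gen x$ for some $x$, then $x^2$ is a nontrivial central element, and so $z\in\gen x$. Then $x$ has order at least $2|P/W|=2^{2s}$, a contradiction. Thus $P/W$ is not cyclic, and Corollary \ref{noncentral} applies.

Now suppose that $Z(P)$ is not cyclic, and choose $W$ central. By Lemma \ref{central}, it is enough to find a subgroup $M\ge W$ of index $2$ with $\exp M\le2^s$ which is abelian when $s=2$. Indeed, both children then satisfy the hypotheses for $s-1$.

If $\exp P=2^{s+1}$, then $P$ has class at most two. Take $M=\Omega_s(P)$, which has index $2$ by Lemma \ref{power}. When $s=2$, the same lemma shows that all squares are central. For $x$ of order $8$, the subgroup $W\gen{x^2}$ is then central of order at least $8$. It lies in $M$ and $|M|=16$, so $M$ is abelian.

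If $\exp P\le2^s$ and $s\ge3$, any $M\ge W$ of index $2$ will do.

There remains the case $s=2$ and $\exp P\le4$, in which $|P/W|=8$. If $P/W$ has an element $yW$ of order $4$, take $M=W\gen y$. Otherwise $P/W\cong\mathbb F_2^3$, and commutation defines a linear map $\Lambda^2\mathbb F_2^3\to W\cong\mathbb F_2^2$. Its kernel is nonzero, and every element of $\Lambda^2\mathbb F_2^3$ is decomposable. Hence there are commuting elements $y,y'$ that are independent modulo $W$. Take $M=W\gen{y,y'}$.
\end{proof}

\begin{corollary}\label{small}
Let $|G|=4^m$. If $\exp G\le4$, or if $G$ has class at most two and $\exp G\le2^{m+1}$, then $G$ carries a bent function.
\end{corollary}
\begin{proof}
Apply Theorem \ref{base} to $(G\times\gen z,z)$ with $s=m$.
\end{proof}

\begin{remark}
Higman \cite{H1960} constructed $2^{(2/27+o(1))n^3}$ groups of order $2^n$ and exponent at most $4$. Sims \cite{S1965} proved that the number of all groups of order $2^n$ has the same form. By Corollary \ref{small}, for even $n$ the number of groups of order $2^n$ with a Hadamard difference set is $2^{(2/27+o(1))n^3}$ as well.
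\end{remark}

\subsection{Bent functions on groups of class two and large exponent}\label{subB}

An admissible group of class two may have exponent larger than $2^{m+1}$. Passing to a subgroup of index $2$ can then destroy the noncommutativity that Lemma \ref{RS} needs. We therefore work with unions of four cosets of a normal subgroup.

\begin{lemma}\label{cosets}
Let $(Q,z)$ be a pair in which $Q$ has class at most two. Let $x$ be an element of largest order $2^a$, let $|Q|=2^{a+b}$, and suppose that $z\in\gen x\cap Q'$. Let $b<u\le a$ and $N=\Omega_u(Q)$. If $\lambda,\mu$ are odd and $0,\lambda,\mu,\lambda+\mu$ are distinct modulo $2^{a-u}$, then
$$
S=N\cup x^\lambda N\cup x^\mu N\cup x^{\lambda+\mu}N
$$
is good for $(Q,z)$.
\end{lemma}
\begin{proof}
We use induction on $b$. The hypotheses force $Q$ to be nonabelian, so $b\ge1$, $u\ge2$ and $a\ge u+2\ge4$. Thus $Q$ is neither cyclic nor of maximal class. Let $W=\gen{z,w}$ be a normal four-group, and note that $W\le N$.

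Suppose that $W$ is not central, and let $C$ be its centralizer. If $N\le C$, then $x\notin C$, because $Q=N\gen x$. Apply Lemma \ref{RS} with $h_0=x^\lambda$, a frame $h_1,\ldots,h_r$ of $N$, and $h_{r+1}=x^\mu$. If $N\not\le C$, then each coset of $N$ meets both $C$ and its complement. Apply Lemma \ref{RS} with $h_0\in x^\lambda N\setminus C$, $h_1\in x^\mu N\cap C$, a frame $h_2,\ldots,h_r$ of $N\cap C$, and $h_{r+1}\in N\setminus C$. In both cases the cosets in that lemma partition $S$.

Suppose that $W$ is central. Put $Q_1=Q/\gen w$ and $Q_2=Q/\gen{wz}$. Since $z\in\gen x$, the group $\gen x$ meets $\gen w$ and $\gen{wz}$ trivially. So the image of $x$ in $Q_k$ has order $2^a$ and index $2^{b-1}$, and $(Q_k,z)$ satisfies the hypotheses with $u-1$ in place of $u$.

As $u-1\ge b$, we have $g^{2^{u-1}}\in\gen x$ for all $g\in Q$. Hence $\Omega_{u-1}(Q_1)$ and $\Omega_{u-1}(Q_2)$ have the same preimage in $Q$, namely $N_0=\Omega_{u-1}(Q)$. By Lemma \ref{power} applied to $Q_1$, the set $N_0$ is a normal subgroup with cyclic quotient of order $2^{a-u+1}$. It contains $W$, and $N=N_0\cup x^{2^{a-u}}N_0$. Put
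$$
S_0=N_0\cup x^\lambda N_0\cup x^\mu N_0\cup x^{\lambda+\mu}N_0.
$$
Then $S$ is the disjoint union of $S_0$ and $x^{2^{a-u}}S_0$. By induction, the image of the first set is good for $(Q_1,z)$ and the image of the second is good for $(Q_2,z)$. Lemma \ref{central} completes the proof.
\end{proof}

We now tile the group by such sets, up to a remainder that is covered by Theorem \ref{base}.

\begin{theorem}\label{main}
A group $G$ of order $4^m$ and class at most two carries a bent function if and only if it has no cyclic quotient of order $2^{m+2}$.
\end{theorem}
\begin{proof}
Necessity is Turyn's theorem \cite{T1965}. Suppose that $\exp(G/G')\le2^{m+1}$. By Corollary \ref{small} we may assume that $\exp G=2^e$ with $e=m+1+t$ and $t\ge1$. Let $x$ have order $2^e$. Its index is $2^b$ with $b=m-1-t$, and $b\ge1$ because $G$ is nonabelian.

For $0\le i\le t$ put $z_i=x^{2^{e-i}}$ and $G_i=G/\gen{z_i}$. All the $z_i$ lie in $\gen{x^{2^{m+1}}}\le G'\le Z(G)$. Since $e-b-1=2t+1$, Lemma \ref{power} gives a surjective homomorphism
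$$
\nu:G\to\mathbb Z/2^{2t+1}\mathbb Z,\qquad g^{2^{b+1}}=x^{2^{b+1}\nu(g)}.
$$
It vanishes on $G'$, so it is defined on every $G_i$.

\emph{Step 1: the tiling.} Note that $t+2\le2t+1$. Define subsets of $G$ by
\begin{align*}
S_i&=\{g:\nu(g)\equiv 2^i,\ 2^{i+1}-1,\ 2^{i+1}+1\text{ or }3\cdot2^i\pmod{2^{i+2}}\},&&1\le i\le t,\\
T_i&=\{g:\nu(g)\equiv 0,\ 2^{i+1},\ 1\text{ or }-1\pmod{2^{i+2}}\},&&0\le i\le t.
\end{align*}
Then $T_0=G$. Listing the residues modulo $2^{i+2}$ shows that $T_{i-1}$ is the disjoint union of $S_i$ and $T_i$, and that $|S_i|=|T_i|$. By repeated use of Corollary \ref{untwisted}, it is enough to prove two statements: the image of $S_i$ is good for $(G_{i-1},z_i)$ for $1\le i\le t$, and the image of $T_t$ is flat in $G_t$.

\emph{Step 2: the sets $S_i$.} In $G_{i-1}$ the element $x$ has order $2^a$, where $a=e-i+1$, and index $2^b$. Its order is the largest one, by part 1) of Lemma \ref{power} for $G$. Also $z_i\in\gen x\cap G_{i-1}'$. Put
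$$
u=a-(i+2)=e-2i-1\ge b+1.
$$
For $g\in G$ we have $g^{2^u}=x^{2^u\nu(g)}$. Therefore $\Omega_u(G_{i-1})$ is the kernel of $\nu$ modulo $2^{i+2}$. With $\lambda=2^i-1$ and $\mu=2^i+1$, the residues defining $S_i$ are $2^i+\{0,\lambda,\mu,\lambda+\mu\}$. So the image of $S_i$ is a translate of the set in Lemma \ref{cosets}, and it is good.

\emph{Step 3: the remainder.} Let $N_1$ and $N_2$ be the kernels in $G_t$ of $\nu$ modulo $2^{t+1}$ and modulo $2^{t+2}$. Then $|N_1|=2^{2b+1}$ and $|N_2|=2^{2b}$, and the image of $T_t$ is
$$
N_1\cup xN_2\cup x^{-1}N_2.
$$
Let $g\in G$. If $2^{t+1}\mid\nu(g)$, then $g^{2^{b+1}}\in\gen{x^{2^{m+1}}}=\gen{z_t}$. If $2^{t+2}\mid\nu(g)$, then $g^{2^b}$ lies in $\gen x$ and its square lies in $\gen{x^{2^{m+2}}}$, so $g^{2^b}\in\gen{z_t}$. Hence
$$
\exp N_1\le2^{b+1},\qquad \exp N_2\le2^b.
$$

The image $w$ of $x^{2^m}$ is a central involution of $G_t$, and $w\in N_2$ because $m\ge t+2$. We have $N_1\not\cong D_8$, since for $b=1$ it contains the central element $x^{2^{t+1}}$ of order $4$. By Theorem \ref{base} with $s=b$, the pair $(N_1,w)$ is good. By Corollary \ref{untwisted}, it remains to show that $xN\cup x^{-1}N$ is flat in $H=G_t/\gen w$, where $N=N_2/\gen w$.

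The normal subgroup $N$ of $H$ has order $2^{2b-1}$, so it contains a central involution $w'$ of $H$. We claim that $N\not\cong D_8$. Only $b=2$ needs attention. In that case $A=\gen{x^{2^{t+2}}}$ is a central subgroup of order $4$ and index $4$ in $N_2$. So $N_2'$ has order at most $2$ and lies in $A$. Hence $N_2'\le\gen w$, and $N$ is abelian.

Now $(N,w')$ is good by Theorem \ref{base} with $s=b-1$. The group $N/\gen{w'}$ has order $4^{b-1}$ and exponent at most $2^b$, so it is flat by Corollary \ref{small}. Applying Corollary \ref{untwisted} to $xN$ and $x^{-1}N$ completes the proof.
\end{proof}

\begin{remark}
The construction is explicit. For the modular group $\gen{x,y\mid x^{32}=y^2=1,\ yxy=x^{17}}$ of \cite{LS1993} we have $m=3$ and $t=b=1$. The construction gives
\begin{align*}
D={}&(1-x^{16})\,x^2\sum_{i,j,k\in\{0,1\}}(-1)^{ij+jk}\,x^i(1+y)x^{8j+3k}\\
&+(1+x^{16})(1-x^8)\big((1+y)+x^4(1-y)\big)\\
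&+(1+x^{16})(1+x^8)\big(x(1-y)+x^{-1}(1+y)\big).
\end{align*}
All $64$ coefficients of $D$ are $\pm1$, and $DD^*=64$.
\end{remark}

\subsection{Bent functions on groups with many generators}\label{subC}

Drisko's theorem \cite{D1998} assumes a large elementary abelian normal subgroup. The following theorem assumes a large elementary abelian quotient instead, and it places no restriction on the class.

\begin{theorem}\label{gens}
Every group of order $4^m$ that cannot be generated by $m$ elements carries a bent function.
\end{theorem}
\begin{proof}
For a pair $(P,z)$ with $|P|=2^{2s+1}$ and $s\ge2$, put $F=\Phi(P)\gen z$. We show by induction on $s$ that the pair is good whenever
\begin{equation}\label{inv}
|F|\le2^s,\quad\text{with strict inequality if $F$ is cyclic.}
\end{equation}
This implies the theorem. Indeed, the hypothesis on the group $G$ means $|\Phi(G)|\le2^{m-1}$, so $(G\times\gen z,z)$ satisfies (\ref{inv}) when $m\ge2$. The case $m\le1$ follows from Corollary \ref{small}.

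If $\exp F=2$, then $\exp P\le4$ and Theorem \ref{base} applies. This covers $s=2$, so let $s\ge3$ and $|F|\ge4$. The group $P$ needs at least $s+1$ generators. By Lemma \ref{four}, $z$ lies in a normal four-group $W=\gen{z,w}$, and we choose $W\le F$ if $F$ is not cyclic. The quotient $P/FW$ is elementary abelian of order at least $2^s$, so $P/W$ is not cyclic. If $W$ is not central, Corollary \ref{noncentral} applies.

So let $W$ be central. By Lemma \ref{central}, it is enough to find $M\ge W$ of index $2$ whose children satisfy (\ref{inv}) for $s-1$. In each child, the role of $F$ is played by the image of $\Phi(M)\gen z\le F$.

Suppose that $F$ is cyclic. Then $F=\Phi(P)$ and $|F|\le2^{s-1}$. Take $M$ from Lemma \ref{cycfrat}. Then $\Phi(M)\gen z$ lies in the subgroup of index $2$ in $F$, so it has order at most $2^{s-2}$.

Suppose that $F$ is not cyclic. The quotients $F/\gen w$ and $F/\gen{wz}$ have order at most $2^{s-1}$. Any $M$ will therefore do, unless one of them is cyclic of order $2^{s-1}$. Say that $F/\gen w$ is. As its order is at least $4$, it equals $\Phi(P/\gen w)$. Apply Lemma \ref{cycfrat} to $P/\gen w$ and take the preimage $M$, which contains $W$. Then $\Phi(M)\gen z$ lies in a subgroup $F_0$ of index $2$ in $F$ with $W\le F_0$. Both $F_0/\gen w$ and $F_0/\gen{wz}$ have order $2^{s-2}$, so both children satisfy (\ref{inv}).
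\end{proof}

\begin{remark}
The number of generators in Theorem \ref{gens} cannot be lowered. For $m\ge2$, the group $D_{2^{m+2}}\times C_2^{m-2}$ has order $4^m$ and needs exactly $m$ generators. It carries no bent function, by Dillon's theorem \cite{D1985}.
\end{remark}

\section{Conclusion}

We applied a character splitting like that of \cite{TQZF} to nonabelian $2$-groups and combined it with a Rudin--Shapiro recursion. This determines exactly which $2$-groups of class at most two contain a Hadamard difference set, and so extends the theorem of Davis and Kraemer from abelian groups to groups of class two. It also gives Hadamard difference sets in all groups of order $4^m$ that have exponent at most $4$ or need more than $m$ generators.

Whether every admissible $2$-group carries a bent function is still open. Lemmas \ref{central} and \ref{RS} hold in every $2$-group. What is missing in general is a substitute for Lemma \ref{power} that also controls large dihedral sections.

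\end{document}
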